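\documentclass[prd,preprint,amsmath,amssymb,nofootinbib]{revtex4}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ba}{\begin{eqnarray}}
\newcommand{\ea}{\end{eqnarray}}
\newcommand{\p}{\partial}
\newcommand{\Nm}{N_{\max}}

\begin{document}

\title{Maximal supersymmetry of the radiation damping problem \\ on a noncommutative plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Radiation damping acquires a Lagrangian when the charge is paired with its time-reversed image, and the pair moves on a noncommutative plane. This system is known to have an $N=2$ supersymmetric extension in which the electric and magnetic fields derive from a single superpotential. We allow arbitrary, independent analytic fields and any number of fermions, and we determine the largest number of classical supercharges that leave a nondegenerate vacuum invariant. This number is always $1$, $2$ or $4$. It is $1$ exactly at a saddle-center. It is $4$ exactly when the linearized motion has a single frequency and the complex zero-energy orbits remain closed in the full system. We also give explicit, globally defined $N=4$ models, and $N=2$ models with an arbitrary magnetic field. For a charge with radiation reaction in any force field with a simple zero, $N=2$ is attained and cannot be exceeded.
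\end{abstract}

\maketitle

\section{Introduction}

A charge that is accelerated loses energy to its own field, so its equation of motion is dissipative. The usual way to obtain a canonical description of such a system goes back to Bateman \cite{bateman}: one adds a mirror system that absorbs what the first one loses. For radiation damping (RD) this gives a planar model with a pseudo-Euclidean metric \cite{rd}. It is the hyperbolic counterpart of the model of Lukierski, Stichel and Zakrzewski (LSZ) \cite{lsz97}, and its position coordinates do not commute.

Both models have $N=1$ supersymmetric versions \cite{n1}. An interacting $N=2$ extension was built for the LSZ model in \cite{lsz04}, and for the RD model by Abreu, Mendes and Oliveira \cite{amo}. In these two works one superpotential fixes both the electric and the magnetic field. As we will see, this excludes the simplest case, that of a bound radiating charge with no magnetic field.

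Some other cases on the noncommutative (NC) plane are known. The Pauli Hamiltonian, which has no electric field, is supersymmetric \cite{pauli}. Ghosh \cite{ghosh} obtained two quantum supercharges for potentials that are sums of squares. His second charge is the first one times the grading operator, a construction with no analog for Poisson brackets. Bellucci and Nersessian \cite{bn} found that the Euclidean NC harmonic oscillator has $N=4$ supersymmetry at one value of a constant magnetic field. Ben Geloun and Scholtz \cite{bgs} observed that noncommutativity breaks half of the supersymmetries of the oscillator. For commuting coordinates, families of $N=4$ models are given in \cite{bn4}.

Less is known about general Hamiltonians. One supercharge is easy to construct \cite{ners}. Two supercharges are related to zero-energy solutions of the Hamilton-Jacobi equation, for potential systems \cite{hj} and for second order operators \cite{hhs}. With one degree of freedom and strictly positive energy, any even $N$ can be realized \cite{kkn}.

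In this work we find the exact amount of unbroken supersymmetry that the RD and LSZ models admit near a nondegenerate vacuum, for all analytic electric and magnetic fields. The upper bounds assume no superfield content and no ansatz for the supercharges. In fact the result holds for every analytic Hamiltonian system with two degrees of freedom. To our knowledge it is new even for commuting coordinates. We also show that the models of \cite{amo} and \cite{lsz04} have two hidden supercharges when the superpotential solves the wave equation or the Laplace equation, respectively.

The paper is organized as follows. Section II recalls the model and Section III describes its NC phase space. In Section IV we state the main result, construct the supercharges and prove that there can be no more of them. Section V applies the result to linear and nonlinear oscillators. Remarks and conclusions are in the last section.

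\section{The model}

{\bf The LSZ and RD models.} For unit mass, both free models have the Lagrangian
\be\label{free}
L=\frac12\, g_{ij}\dot x_i\dot x_j-\frac{\gamma}{2}\,\varepsilon_{ij}\dot x_i\ddot x_j ,\qquad i,j=1,2 .
\ee
The metric is $g={\rm diag}(1,1)$ in the LSZ model. In the RD model it is $g={\rm diag}(1,-1)$, and $\gamma$ is the RD constant. The first order form of (\ref{free}) splits into an external and an internal sector \cite{hp}. As in \cite{lsz04,amo} we work in the external sector, and we couple it to static potentials in the manner of \cite{dh},
\be\label{Lb}
L_b=P_i\dot X^i+\frac{\gamma}{2}\,\varepsilon^{ij}P_i\dot P_j+A_i(X)\dot X^i-H_b ,\qquad
H_b=\frac12\, g^{ij}P_iP_j+V(X).
\ee
Our $X^i$ is the $g_{ij}X_j$ of \cite{amo}. The potential $V$ and the magnetic field $B=\p_1A_2-\p_2A_1$ are independent functions.

\bigskip

{\bf The known $N=2$ model.} The construction of \cite{lsz04,amo} has a supercharge proportional to $(P_j-i\p_jU)\Psi^j$, where $U(X)$ is the superpotential and the $\Psi^j$ are complex Grassmann variables. Its bosonic sector is (\ref{Lb}) with
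\be\label{tied}
V=\frac12\, g^{ij}\p_iU\p_jU ,\qquad B=\gamma\det U'' ,
\ee
where $U''$ is the Hessian matrix. At a critical point of $U$ we have $V''=U''gU''$. So, for $\gamma\ne0$, the magnetic field cannot vanish there unless $V''$ is degenerate.

\section{Noncommutativity}

The Lagrangian (\ref{Lb}) gives the Poisson brackets \cite{dh}
\be\label{pb}
\{X^i,X^j\}=\frac{\gamma\,\varepsilon^{ij}}{m^*},\qquad
\{X^i,P_j\}=\frac{\delta^i_j}{m^*},\qquad
\{P_i,P_j\}=\frac{B\,\varepsilon_{ij}}{m^*},
\ee
where we always assume that the effective mass $m^*=1-\gamma B$ is not zero. They imply
\be\label{nil0}
\{P_1-i\p_1U,\,P_2-i\p_2U\}=\frac{B-\gamma\det U''}{m^*}.
\ee
Hence the second relation in (\ref{tied}), including its sign, is the condition for the known supercharge to be nilpotent.

On the RD plane we will use the light-cone coordinates $x=(X^1+X^2)/\sqrt2$ and $y=(X^1-X^2)/\sqrt2$, with momenta $p_x=(P_1+P_2)/\sqrt2$ and $p_y=(P_1-P_2)/\sqrt2$. Then $H_b=p_xp_y+V$, and the nonzero brackets are
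\be\label{lc}
\{x,p_x\}=\{y,p_y\}=\frac1{m^*},\qquad \{y,x\}=\frac{\gamma}{m^*},\qquad \{p_y,p_x\}=\frac{B}{m^*}.
\ee
The coordinate $x$ describes the charge and $y$ describes its image. Indeed, for $V=y\,a(x)$ and $B=B(x)$, two of the equations of motion are $p_y=m^*\dot x+\gamma a$ and $\dot p_y=B\dot x-a$. They combine into
\be\label{lienard}
\frac{d}{dt}(m^*\dot x)+(\gamma a'-B)\,\dot x+a=0 .
\ee
For $B=0$ this reads $\ddot x=F+\gamma\dot F$ with $F=-a$. It is the Abraham-Lorentz equation in its reduced, runaway-free form \cite{ll}.

By a {\it vacuum} we mean a nondegenerate critical point of $H_b$. For (\ref{Lb}) this is a point with $P=0$, $\p_iV=0$ and $\det V''\ne0$. We take it as the origin of the phase-space coordinates $\xi$ and we set $H_b(0)=0$. The symplectic form is $\omega$. The Hamiltonian vector field $Y_f$ is defined by $\omega(Y_f,\cdot)=df$, and we write $Y$ for $Y_{H_b}$ and $\phi_t$ for its flow. Near the vacuum,
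\be
H_b=I(\xi)+O(|\xi|^3),\qquad Y=\Gamma\xi+O(|\xi|^2),
\ee
where $I$ is a nondegenerate quadratic form. The matrix $\Gamma$ is invertible, and its eigenvalues $\lambda$ and $-\lambda$ have the same multiplicity. We call coordinates canonical if $\omega$ is constant in them.

\section{The supersymmetric models}

Let us first say what is to be classified. An {\it extension with $N$ supercharges} is obtained by adding any finite number of real Grassmann variables $\theta^\alpha$ to a neighborhood of the vacuum. The enlarged space carries an even Poisson superbracket. At $\theta=0$ the brackets of the $\xi$'s must be the original ones, and $G^{\alpha\beta}(\xi)=\{\theta^\alpha,\theta^\beta\}|_{\theta=0}$ must be invertible. There must be real odd functions $Q_1,\dots,Q_N$ with
\be\label{alg}
\{Q_\mu,Q_\nu\}=2\eta_{\mu\nu}H ,\qquad H|_{\theta=0}=H_b+{\rm const},
\ee
where $\eta$ is a constant nondegenerate matrix of any signature. Finally, the vacuum must be invariant,
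\be\label{unbroken}
\{Q_\mu,\theta^\alpha\}=0\qquad{\rm at}\quad \xi=\theta=0 .
\ee
All coefficient functions are real analytic in $\xi$, and we continue them to complex $\xi$ when needed. Our complex conjugation does not reverse the order of odd factors. The customary factor $-i$ in (\ref{alg}) is restored by multiplying all odd quantities by $e^{-i\pi/4}$.

Condition (\ref{unbroken}) holds in \cite{lsz04,amo} at every critical point of $U$. Without it the question would be empty. Given any number of pairs with $\{\psi_\mu,\chi_\nu\}=\delta_{\mu\nu}$, the charges $\psi_\mu$ and $H_b\chi_\mu$ satisfy (\ref{alg}) for every $H_b$.

\bigskip

{\bf Main result.} {\it Consider a vacuum of a real analytic Hamiltonian system with a four-dimensional phase space, and let $\Nm$ be the largest $N$ for which an extension exists.
\begin{enumerate}
\item $\Nm$ is $1$, $2$ or $4$, and it is attained with four real Grassmann variables.
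\item $\Nm\ge2$ if and only if $\det\Gamma>0$. If $\Gamma$ has no real eigenvalue, there is an $N=2$ extension with $\eta_{\mu\nu}=\delta_{\mu\nu}$.
\item $\Nm\ge3$ requires $\Gamma^2=\lambda^2{\bf 1}$ for some $\lambda$. When this holds, put $T_0=2\pi i/\lambda$. Then the following conditions are equivalent.
\begin{itemize}
\item[(a)] There is an extension with $N=3$.
\item[(b)] Every small complex $\xi\neq0$ with $H_b(\xi)=0$ satisfies $\phi_T(\xi)=\xi$ for a complex time $T$ that tends to $T_0$ as $\xi\to0$.
\item[(c)] There are real analytic canonical coordinates in which $H_b=u\,I$, where $u$ is analytic and $u(0)=1$.
\item[(d)] Every term of the Birkhoff normal form of $H_b$ is divisible by $I$.
\item[(e)] There is an extension with $N=4$.
\end{itemize}
\end{enumerate}}

The case $\det\Gamma<0$ is that of a saddle-center, with one real and one imaginary pair of eigenvalues. Subsections A and B prove the existence statements, and subsections C and D prove the rest.

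\subsection{The $N=1$ and $N=2$ supercharges}

By the Morse lemma, $H_b=\frac12\sum_{\alpha=1}^4\epsilon_\alpha s_\alpha^2$ with signs $\epsilon_\alpha$ and analytic functions $s_\alpha$ that vanish at the vacuum. With $\{\theta^\alpha,\theta^\beta\}=\epsilon_\alpha\delta^{\alpha\beta}$, the charge $s_\alpha\theta^\alpha$ gives an extension with $N=1$.

For more supercharges we will use four odd variables $\psi_i,\chi_i$, whose only nonzero brackets are $\{\psi_i,\chi_j\}=\delta_{ij}$. Once the total Hamiltonian $H$ is known, the supersymmetric Lagrangian is $L_b+\chi_i\dot\psi_i-(H-H_b)$.

Suppose that four bosonic functions satisfy
\be\label{inv}
\{z_1,z_2\}=w_1z_2-w_2z_1 ,
\ee
and define
\be\label{brst}
Q=z_1\psi_1+z_2\psi_2-(w_1\chi_2-w_2\chi_1)\,\psi_1\psi_2 .
\ee
This is the standard BRST charge of two first class constraints \cite{ht}. Since a product of three $\psi$'s vanishes, we have
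\be
\{Q,Q\}=2\left(\{z_1,z_2\}-w_1z_2+w_2z_1\right)\psi_1\psi_2=0 .
\ee
A second set $\tilde z_i,\tilde w_i$ obeying (\ref{inv}) gives a nilpotent $\tilde Q$ by the same formula, with $\psi$ and $\chi$ exchanged. Then $H=\{Q,\tilde Q\}$ is an $N=2$ Hamiltonian, and its bosonic part is
\be\label{fact}
H_b=z_1\tilde z_1+z_2\tilde z_2 .
\ee
The known model is the case $z_j=(P_j-i\p_jU)/\sqrt2$, $w_j=0$.

\bigskip

{\bf A global model with an arbitrary magnetic field.} On the RD plane, let $B(x,y)$ be arbitrary and let $V=h(x,y)\,a(x)\,b(y)$, where $h$ has no zeros. We choose $z=(p_x,b)$ and $\tilde z=(p_y,ha)$. From (\ref{lc}) we get $\{z_1,z_2\}=0$ and $\{\tilde z_1,\tilde z_2\}=-a\,\p_yh/m^*$. So the real charges
\be\label{Q2}
Q=p_x\psi_1+b\,\psi_2 ,\qquad
\tilde Q=p_y\chi_1+ha\,\chi_2+\frac{\p_yh}{m^*h}\,\psi_2\chi_1\chi_2
\ee
are nilpotent on the whole phase space. For $h=1$ the total Hamiltonian is
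\be\label{H2}
H=p_xp_y+ab+\frac1{m^*}\left(-B\,\psi_1\chi_1-a'\psi_1\chi_2+b'\psi_2\chi_1+\gamma a'b'\,\psi_2\chi_2\right).
\ee
With $b=y$ and $B=B(x)$ this is an $N=2$ extension of (\ref{lienard}) for every force. In that special case the algebra is a form of Cartan's formula for the Lie derivative, familiar from the classical path integral \cite{grt}.

\bigskip

{\bf Arbitrary fields near a vacuum.} Let $\det\Gamma>0$. The characteristic polynomial of $\Gamma$ is quadratic in $\lambda^2$, and the product of its two roots is positive. Hence $\Gamma$ has no imaginary eigenvalue or it has no real eigenvalue. In the first case the holomorphic vector field $Y$ is hyperbolic. In the second case $iY$ is hyperbolic.

The stable and unstable manifolds $\Lambda$ and $\tilde\Lambda$ of a hyperbolic holomorphic vector field are transverse complex submanifolds (the Hadamard-Perron theorem \cite{iy}). Here both have dimension two. The flow preserves $H_b$ and $\omega$, and in one direction of time it contracts the points and tangent vectors of each manifold to zero. So $H_b$ and $\omega$ vanish on both. The two surfaces are therefore Lagrangian, and any pair of defining functions for either of them satisfies (\ref{inv}) with analytic $w_i$.

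Let $z_i$ define $\Lambda$ and let $\tilde z_i$ define $\tilde\Lambda$. These four functions are coordinates, and $H_b(z,0)=H_b(0,\tilde z)=0$. Therefore
\be
H_b=z_iM_{ij}\tilde z_j ,\qquad
M_{ij}=\int_0^1\!\!\int_0^1\frac{\p^2H_b}{\p z_i\,\p\tilde z_j}(rz,s\tilde z)\,dr\,ds ,
\ee
and $M(0)$ is invertible because $I$ is nondegenerate.

In the first case complex conjugation preserves each surface, so $z$ and $\tilde z$ can be chosen real. Replacing $\tilde z$ by $M\tilde z$ gives (\ref{fact}). We take $\psi_i$ and $\chi_i$ real, and $\eta$ has signature $(1,1)$.

In the second case conjugation exchanges the two surfaces. We can choose $\tilde z=\bar z$ at real points, and then $M$ is Hermitian there. After diagonalizing $M(0)$ and completing the square, we obtain new defining functions of $\Lambda$ with $H_b=\epsilon_1|z_1|^2+\epsilon_2|z_2|^2$ and $\epsilon_i=\pm1$. We set $\chi_i=\epsilon_i\bar\psi_i$ and $\tilde Q=\bar Q$. The real charges $Q+\bar Q$ and $i(Q-\bar Q)$ satisfy (\ref{alg}) with $\eta_{\mu\nu}=\delta_{\mu\nu}$, which is the algebra of \cite{amo}.

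In both cases (\ref{unbroken}) holds because $z$ and $\tilde z$ vanish at the vacuum. This proves the existence statements in part 2.

\subsection{The $N=4$ supercharges}

For a $2\times2$ matrix $c$, let us define
\be
\psi[c]=c_{11}\psi_1+c_{21}\psi_2+c_{22}\chi_1-c_{12}\chi_2 ,\qquad \Upsilon=\chi_1\chi_2\psi_1\psi_2 ,
\ee
so that $\{\psi[c],\psi[c]\}=2\det c$ for constant $c$. Let ${\cal A}$ be either the algebra of real matrices or the algebra of quaternions, $c_{22}=\bar c_{11}$, $c_{21}=-\bar c_{12}$. In the first case we take $\psi_i,\chi_i$ real, and in the second we take $\chi_i=\bar\psi_i$. Then $\Upsilon$ is real, and so is $\psi[c]$ for $c\in{\cal A}$.

Suppose that $Z(\xi)$ is a function with values in ${\cal A}$ such that
\be\label{Zcond}
\{(Z\zeta)_1,(Z\zeta)_2\}=0\qquad\mbox{for every constant }\zeta\in\mathbb{C}^2 .
\ee
Let $f(\xi)$ be any real function. We claim that the charges
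\be\label{Q4}
Q[c]=\psi[fZc]-\left\{\psi\big[\{Z,f\}\,c\big],\,\Upsilon\right\},
\ee
which are linear in $c$, satisfy
\be\label{alg4}
\{Q[c],Q[c]\}=2\,(\det c)\,H ,\qquad H|_{\psi=\chi=0}=f^2\det Z .
\ee

To see this, first let $c$ have first column $\zeta$ and second column zero. Then $Q[c]$ is the charge (\ref{brst}) with $z=fZ\zeta$ and $w=\{Z\zeta,f\}$. The Leibniz rule and (\ref{Zcond}) give (\ref{inv}), so $Q[c]$ is nilpotent. Next, for $k\in SL(2,\mathbb{C})$, the substitution $\psi[c]\to\psi[ck]$ preserves the brackets and $\Upsilon$, and it sends $Q[c]$ to $Q[ck]$. Hence $Q[c]$ is nilpotent for every $c$ of rank one. A quadratic form in $c$ that vanishes whenever $\det c=0$ is a multiple of $\det c$. This gives the first relation in (\ref{alg4}), and the second comes from the linear term of (\ref{Q4}).

Letting $c$ run over a basis of ${\cal A}$, we obtain four real supercharges. The signature of $\eta$ is $(2,2)$ for real matrices and $(4,0)$ for quaternions.

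\bigskip

{\bf The $N=4$ radiation damping model.} For arbitrary functions $a(x)$ and $b(y)$, the brackets (\ref{lc}) give
\be\label{Zrd}
Z=\begin{pmatrix}p_x&-a\\ b&p_y\end{pmatrix},\qquad
\{(Z\zeta)_1,(Z\zeta)_2\}=\zeta_1\zeta_2\,\frac{\gamma a'b'-B}{m^*}.
\ee
So the RD model with
\be\label{fields4}
V=a(x)\,b(y),\qquad B=\gamma\,a'(x)\,b'(y)
\ee
has $N=4$ supersymmetry on the whole phase space. For $f=1$ the supercharges are
\be\label{four}
Q=p_x\psi_1+b\psi_2,\quad \tilde Q=p_y\chi_1+a\chi_2,\quad
S=p_y\psi_2-a\psi_1,\quad \tilde S=p_x\chi_2-b\chi_1 .
\ee
Their only nonzero brackets are $\{Q,\tilde Q\}=\{S,\tilde S\}=H$, with $H$ given by (\ref{H2}).

The fields (\ref{fields4}) have the form (\ref{tied}) with $\p_xU=a$ and $\p_yU=b$. This $U$ is the general solution of the wave equation $g^{ij}\p_i\p_jU=0$. Moreover,
\be
Q+\tilde Q+i(S+\tilde S)=(p_x-i\p_xU)(\psi_1+i\chi_2)+(p_y-i\p_yU)(\chi_1+i\psi_2)
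\ee
is the supercharge of \cite{amo}, up to normalization. For these superpotentials the known model thus has two more supercharges, with no additional fields.

\bigskip

{\bf The $N=4$ LSZ model.} On the Euclidean plane, put $p=(P_1-iP_2)/\sqrt2$ and $a=(\p_1U-i\p_2U)/\sqrt2$. Then (\ref{pb}) gives
\be\label{Zlsz}
Z=\begin{pmatrix}p&-a\\ \bar a&\bar p\end{pmatrix},\qquad
m^*\{(Z\zeta)_1,(Z\zeta)_2\}=i\zeta_1\zeta_2(B-\gamma\det U'')-\frac{\zeta_1^2+\zeta_2^2}{2}\,\nabla^2U .
\ee
So the model of \cite{lsz04} has $N=4$ supersymmetry, with $\eta_{\mu\nu}=\delta_{\mu\nu}$, for every harmonic $U$. A quadratic $U$ gives the oscillator of \cite{bn}, and $\gamma=0$ gives the usual model with a holomorphic superpotential.

\bigskip

{\bf Condition (c) implies (e).} Let $\Gamma^2=\lambda^2{\bf1}$. If $\lambda$ is real, the eigenspaces of $\Gamma$ are transverse real Lagrangian planes, and $I$ is unique up to a linear canonical transformation. If $\lambda$ is imaginary, $\Gamma/|\lambda|$ is a complex structure for which $I$ is Hermitian, and the signature of $I$ is the only further invariant. So we may assume that the brackets are (\ref{pb}) with $\gamma=B=0$, and that
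\be
I=p_xp_y-\lambda^2xy\qquad{\rm or}\qquad I=\pm\frac12\left(P_iP_i+|\lambda|^2X^iX^i\right).
\ee
The first form is $\det Z$ for (\ref{Zrd}) with $a=-\lambda^2x$ and $b=y$. The second is $\pm\det Z$ for (\ref{Zlsz}) with $U=|\lambda|X^1X^2$. Taking $f=\sqrt u$ in (\ref{Q4}) gives an $N=4$ extension of $H_b=uI$, the sign being absorbed in $\eta$. The vacuum is invariant because $Z(0)=0$.

\subsection{The supercharge algebra at the vacuum}

Now consider an arbitrary extension. By (\ref{unbroken}) and parity, the derivations $\{Q_\mu,\cdot\}$ vanish at $\xi=\theta=0$. Their linear parts $\hat Q_\mu$ act on the space $E_0\oplus E_1$ of complex linear functions of $\xi$ and of $\theta$, and they exchange the two summands. The Jacobi identity gives
\be\label{cliff}
\hat Q_\mu\hat Q_\nu+\hat Q_\nu\hat Q_\mu=2\eta_{\mu\nu}\hat H ,
\ee
where $\hat H$ acts on $E_0$ as the invertible map $-\Gamma^T$. With complex combinations of the charges we can make $\eta_{\mu\nu}=\delta_{\mu\nu}$. Then $\hat H=\hat Q_\mu^2$ for each $\mu$, so $\hat H$ commutes with all the $\hat Q_\mu$.

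\bigskip

{\bf The bound $N\le4$.} On $E_0$, the operators $\Sigma_\mu=\hat H^{-1}\hat Q_N\hat Q_\mu$ with $\mu<N$ commute with $\hat H$ and obey $\Sigma_\mu\Sigma_\nu+\Sigma_\nu\Sigma_\mu=-2\delta_{\mu\nu}$. Every eigenspace of $\hat H$ in $E_0$ is thus a module for a complex Clifford algebra with $N-1$ generators. So its dimension is a multiple of
\be\label{mult}
2^{\lfloor (N-1)/2\rfloor},
\ee
and the same holds for the generalized eigenspaces. Since $\lambda$ and $-\lambda$ have equal multiplicities, these dimensions are at most two. Hence $N\le4$. If $N\ge3$, each eigenspace has dimension two, which means that $\Gamma^2=\lambda^2{\bf1}$.

\bigskip

{\bf Nilpotent charges.} Let $Q=s_\alpha(\xi)\theta^\alpha+O(\theta^3)$ be a complex combination of the $Q_\mu$ along a nonzero null vector of $\eta$. There is another combination $Q'=s'_\alpha\theta^\alpha+O(\theta^3)$ with $\{Q,Q'\}=H$. For any bosonic function $f$ we have
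\be\label{expand}
\{Q,\theta^\beta\}=s_\alpha G^{\alpha\beta}+O(\theta^2),\qquad
\{Q,f\}\equiv\{s_\alpha,f\}\,\theta^\alpha+O(\theta^3).
\ee
The last bracket is the bosonic one, and $\equiv$ denotes equality modulo multiples of the $s_\alpha$. By (\ref{unbroken}), $s_\alpha(0)=0$. So the constant in (\ref{alg}) is zero and
\be\label{ss}
H_b=s_\alpha G^{\alpha\beta}s'_\beta .
\ee

Let $\Pi\subset E_0$ be spanned by the linear parts of the $s_\alpha$. By (\ref{expand}), $\hat QE_1=\Pi$, and the kernel of $\hat Q$ in $E_0$ is the Poisson-orthogonal space $\Pi^\perp$. From $\hat Q^2=0$ we get $\Pi\subset\Pi^\perp$. On the other hand, $\hat H$ maps $\Pi^\perp$ onto itself and equals $\hat Q\hat Q'$ there, so $\Pi^\perp\subset\Pi$. Hence $\Pi$ is an invariant Lagrangian plane. If $Q'$ is also nilpotent, with plane $\Pi'$, then $\hat H$ vanishes on $\Pi\cap\Pi'$. Therefore
\be\label{transv}
E_0=\Pi\oplus\Pi' .
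\ee

If $N\ge2$, a nondegenerate real plane of supercharges contains, after complexification, such a nilpotent pair. The two charges can be taken both real or conjugate up to sign. The Poisson bracket makes $\Pi'$ dual to $\Pi$, so $\hat H$ has the same determinant $d$ on the two planes. In either case $d$ is real, and thus $\det\Gamma=d^2>0$. This completes part 2.

We also need the nonlinear version of $\Pi$. The terms linear in $\theta$ of the identity $\{Q,\{Q,\theta^\beta\}\}=0$ give, by (\ref{expand}),
\be\label{closed}
\{s_\alpha,s_\beta\}\equiv0 .
\ee
Along the flow of any $Y_{s_\alpha}$ the $s_\beta$ then obey a homogeneous linear system. So these flows preserve the complex set $\Lambda$ where all the $s_\beta$ vanish. Let $s_1$ and $s_2$ have independent linear parts. Starting from the origin, their two flows sweep out a surface contained in $\Lambda$. In turn, $\Lambda$ is contained in the surface $s_1=s_2=0$. The three sets therefore coincide near the origin. We conclude from (\ref{closed}) and (\ref{ss}) that $\Lambda$ is a smooth Lagrangian surface on which $H_b=0$. Since $Y$ is then $\omega$-orthogonal to $\Lambda$, it is tangent to $\Lambda$.

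\subsection{The zero-energy orbits}

From now on $\Gamma^2=\lambda^2{\bf1}$, so that $e^{T_0\Gamma}={\bf1}$. We know that (c) implies (e), and (e) clearly implies (a). We will show that (a) implies (b) and that (b) implies (c), and then we will treat (d).

Let $C$ be the complex hypersurface $H_b=0$ in a small ball, and let $C^*=C\setminus\{0\}$. The Morse lemma gives coordinates, tangent to the original ones but not canonical, in which $H_b=I$. In them $C$ is a quadric cone. Hence $C^*$ is a connected complex manifold of dimension three, and a holomorphic function that vanishes on $C$ is a multiple of $H_b$. A hypersurface whose singular set has codimension at least two is normal \cite{gr}. So every holomorphic function on $C^*$ is, near the origin, the restriction of a holomorphic function of $\xi$.

Let us choose a small $\kappa>0$ such that $|(e^{s\Gamma}-1-s\Gamma)\xi|\le\frac14|s|\,|\Gamma\xi|$ for $|s|\le\kappa$. In this disk,
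\be\label{return}
\phi_{T_0+s}(\xi)-\xi=(e^{s\Gamma}-1)\,\xi+O(|\xi|^2).
\ee
Let $\ell$ be a linear form of norm one with $|\ell(\Gamma\xi)|>\frac12|\Gamma\xi|$. If the ball is small enough, Rouch\'e's theorem shows that
\be\label{root}
\ell\left(\phi_t(\xi)-\xi\right)=0
\ee
has exactly one root $t_\ell(\xi)$ with $|t-T_0|<\kappa$. This root is simple, it is holomorphic in $\xi$, and it equals $T_0+O(|\xi|)$.

Now let $C_{\rm cl}$ be the set of points of $C^*$ whose orbit closes after a time $T$ in that disk. The time $T$ is unique, and $C_{\rm cl}$ is given locally by the holomorphic equation $\phi_{t_\ell(\xi)}(\xi)=\xi$. So, if $C_{\rm cl}$ has an interior point, it is all of $C^*$. In that case (b) holds and $T$ is holomorphic on $C^*$.

\bigskip

{\bf Condition (a) implies (b).} In a complex basis with $\eta_{\mu\nu}=\delta_{\mu\nu}$, define
\be
Q(\tau)=(1-\tau^2)\,Q_1+i(1+\tau^2)\,Q_2+2\tau\,Q_3 .
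\ee
Then $\{Q(\tau),Q(\tau')\}=-4(\tau-\tau')^2H$. Each $Q(\tau)$ is nilpotent and gives a Lagrangian surface $\Lambda_\tau\subset C$. By (\ref{transv}), the tangent planes of these surfaces at the origin are all different. For small $\tau$, the two flows used in the last subsection parametrize $\Lambda_\tau$ by a holomorphic map $\sigma(\tau,q_1,q_2)$ with $\sigma(\tau,0)=0$.

The form $\sigma^*\omega$ is closed and vanishes at fixed $\tau$. Therefore
\be\label{pull}
\sigma^*\omega=d\tau\wedge dJ
\ee
for a function $J(\tau,q)$ with $J(\tau,0)=0$. Since $\p_\tau\sigma(\tau,0)=0$, $J$ has no term linear in $q$. Its Hessian at $q=0$ is $\omega(\p_\tau\p_i\sigma,\p_j\sigma)$. If this vanished for all $\tau$, the vectors $\p_\tau\p_i\sigma$ would lie in the Lagrangian tangent plane, and that plane would be constant. So we may restrict $\tau$ to a small disk where the Hessian is not zero.

The field $Y$ is tangent to $\Lambda_\tau$, and $J$ is a first integral of it, because
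\be
YJ=\omega(\p_\tau\sigma,Y)=-\p_\tau(H_b\circ\sigma)=0 .
\ee
The linear part of $Y$ on $\Lambda_\tau$ has square $\lambda^2$ and annihilates a nonzero quadratic form. So it is not a multiple of the identity. Its eigenvalues are $\lambda$ and $-\lambda$, and the quadratic form is proportional to the product of the two eigencoordinates. By the Morse lemma with a parameter we can arrange that $J=q_1q_2$. Then $YJ=0$ gives
\be
Y=\nu(\tau,q)\left(q_1\frac{\p}{\p q_1}-q_2\frac{\p}{\p q_2}\right),\qquad \nu(\tau,0)=\lambda .
\ee

Each loop $(e^{i\varphi}q_1,e^{-i\varphi}q_2)$, $0\le\varphi\le2\pi$, is an orbit along the time path $t=\int i\,d\varphi/\nu$. For small $q$ this path is close to the segment from $0$ to $T_0$, so $\sigma(\tau,q)\in C_{\rm cl}$. For small $q\neq0$ we have $dJ\ne0$ on $\Lambda_\tau$, and (\ref{pull}) shows that $\p_\tau\sigma$ is not tangent to $\Lambda_\tau$. Thus $\sigma$ has rank three there. It follows that $C_{\rm cl}$ has interior points, which proves (b).

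\bigskip

{\bf Condition (b) implies (c).} We will produce a circle action and then linearize it. This strategy is standard for Birkhoff normal forms \cite{zung}, but here the action exists at first only on $C$. We call an object real if it is compatible with complex conjugation.

Since $\bar T_0=\pm T_0$ and the period is unique, $\rho=T/T_0$ satisfies $\rho(\bar\xi)=\overline{\rho(\xi)}$ on $C^*$. It is also constant along orbits. We extend it to a real holomorphic function of $\xi$, which has $\rho(0)=1$. Let $\phi'_t$ be the flow of $\rho H_b$. On $C$ it equals $\phi_{\rho t}$, so its period there is exactly $T_0$. The map
\be
\Phi(\xi)=\int_{-1/2}^{1/2}R_{-s}\,\phi'_{sT_0}(\xi)\,ds ,\qquad R_s=e^{sT_0\Gamma},
\ee
is real and tangent to the identity. On $C$ it satisfies $\Phi\circ\phi'_{sT_0}=R_s\circ\Phi$. Let us use $\Phi$ as a new system of coordinates. Then $R_s$ preserves $C$ and the restriction of $\omega$ to $C^*$, and
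\be\label{char}
\Gamma\xi\ \mbox{is tangent to $C^*$ and $\omega$-orthogonal to it.}
\ee

The average $\omega'=\int_{-1/2}^{1/2}R_s^*\omega\,ds$ is real, closed and invariant. It agrees with $\omega$ at the origin, and it has the same restriction to $C^*$. We claim that
\be\label{exact}
\omega-\omega'=d(H_b\,\beta)
\ee
for a holomorphic one-form $\beta$; see \cite{djz} for general results of this kind. In Morse coordinates $C$ is invariant under dilations. So the primitive $\alpha$ of $\omega-\omega'$ given by the radial homotopy formula restricts to zero on $C^*$. This means that $\alpha=k\,dH_b$ at the points of $C^*$, with $k$ holomorphic. Extending $k$, we get $\alpha=k\,dH_b+H_b\beta_1$. Then (\ref{exact}) holds with $\beta=\beta_1-dk$, and we may replace $\beta$ by its real part.

We now apply Moser's method \cite{mw}. The forms $\omega_r=\omega'+r\,d(H_b\beta)$, $0\le r\le1$, are nondegenerate near the origin. The vector field defined by $\omega_r(v_r,\cdot)=-H_b\beta$ vanishes on $C$, and it vanishes to second order at the origin. Its flow fixes $C$ pointwise and pulls $\omega$ back to $\omega'$. So we may assume that $\omega$ is invariant under $R_s$.

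The same method, with the radial primitive of $\omega-\omega(0)$, makes $\omega$ constant by a real map that is tangent to the identity and commutes with $R_s$. Both steps preserve (\ref{char}). In the final coordinates $\omega(\Gamma\xi,\cdot)=dI$, so (\ref{char}) says that $I$ is constant on $C^*$. The constant is zero, by continuity at the origin. Hence $I$ is a multiple of $H_b$. The two functions have the same quadratic part, so $H_b=uI$ with $u(0)=1$.

Thus (a), (b), (c) and (e) are equivalent. In particular $\Nm$ is never $3$, which completes part 1.

\bigskip

{\bf Condition (d).} A Birkhoff normal form is a formal series $I+h_3+h_4+\cdots$, where $h_n$ has degree $n$ and $\{h_n,I\}=0$. For every $n$ it agrees with $H_b$ through degree $n$ in suitable real analytic canonical coordinates. The argument below applies to any choice of it. If $h_3,\dots,h_{n-1}$ are divisible by $I$, then in those coordinates
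\be\label{K}
H_b=u_nK ,\qquad K=I+h_n+O(|\xi|^{n+1}),\qquad u_n(0)=1 .
\ee

Assume (c). Then $K$ satisfies (c) and therefore (b). Its flow is $e^{t\Gamma}\left(\xi+t\,Y_{h_n}(\xi)\right)+O(|\xi|^n)$. Take $e\ne0$ with $I(e)=0$, and points $\xi=\epsilon e+O(\epsilon^2)$ of $C$. Their periods are $T_0+s$ with $s\to0$ as $\epsilon\to0$. The closing condition reads
\be
s\,\epsilon\left(\Gamma e+o(1)\right)+T_0\,\epsilon^{n-1}\left(Y_{h_n}(e)+o(1)\right)=0 .
\ee
So $Y_{h_n}(e)$ is a multiple of $\Gamma e$, that is, $dh_n$ is a multiple of $dI$ at $e$. By Euler's identity, $h_n(e)$ is a multiple of $I(e)=0$. Hence $I$ divides $h_n$, and (d) follows by induction.

Conversely, assume (d). For each $n$ we can absorb $h_n$ in $u_n$ as well. The flow of $K$ then returns after the time $T_0$ with an error $O(|\xi|^n)$. On $C$ we have $Y=u_nY_K$, so $\phi_{t_n}(\xi)-\xi=O(|\xi|^n)$ there, for a time $t_n=T_0+O(|\xi|)$. In Morse coordinates, consider a line $\xi=\epsilon e$ of the cone. The same form $\ell$ can be used all along it. Near $T_0$ the $t$-derivative of the left side of (\ref{root}) has size $|\epsilon|$, so $t_\ell-t_n=O(\epsilon^{n-1})$. Therefore $\phi_{t_\ell}(\epsilon e)-\epsilon e$, which is holomorphic for small $\epsilon\ne0$, is $O(\epsilon^n)$ for every $n$. It must vanish identically, and this is (b). The proof of the main result is complete.

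\section{The oscillator solutions}

Let us write the linear conditions in terms of the fields. For either metric, (\ref{pb}) gives at the vacuum
\be
m^*\Gamma=\begin{pmatrix}\gamma\varepsilon V''&g\\ -V''&B\varepsilon g\end{pmatrix},\qquad
\det\Gamma=\frac{\det g\,\det V''}{m^{*2}} .
\ee
So, whatever the magnetic field, the RD model has an $N=2$ extension exactly at the saddle points of $V$. The LSZ model has one exactly at the extrema of $V$.

The upper blocks of $(m^*\Gamma)^2$ are $-\gamma^2(\det V''){\bf1}-gV''$ and $(\gamma\varepsilon V''+Bg\varepsilon)g$. Since $\varepsilon g=(\det g)\,g\varepsilon$, the condition $\Gamma^2=\lambda^2{\bf1}$ requires that, at the vacuum,
\be\label{lin}
V''=k\,g ,\qquad B=-\gamma k\det g
\ee
for some $k\ne0$. Substitution shows that (\ref{lin}) does give $\Gamma^2=\lambda^2{\bf1}$, with $\lambda^2=-k/m^*$. In particular, if $\gamma\ne0$ and there is no magnetic field, no potential allows more than two supercharges.

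\bigskip

{\bf The harmonic oscillator.} On the RD plane, take $V=kxy$ and a constant $B$. Equation (\ref{lienard}) becomes
\be
m^*\ddot x+(\gamma k-B)\,\dot x+kx=0 .
\ee
We find $\Nm=4$ when the friction coefficient $\gamma k-B$ vanishes, and $\Nm=2$ otherwise. The eigenvalues of $\Gamma$ are the characteristic exponents of this equation and their negatives. So the $N=2$ algebra with $\eta_{\mu\nu}=\delta_{\mu\nu}$ exists throughout the underdamped regime, and it survives any analytic nonlinear correction to $V$ and $B$.

The superpotential studied in \cite{amo} is $U=\Omega xy$. By (\ref{nil0}) it has $k=\Omega^2$ and $B=-\gamma\Omega^2$. The friction coefficient is then $2\gamma\Omega^2$, and $\Nm=2$. The undamped equation $(1-\gamma^2\Omega^2)\ddot x+\Omega^2x=0$ reported there belongs to the opposite sign of $B$, that is, to $U=\frac12\Omega(x^2+y^2)$. That oscillator has the four supercharges (\ref{four}).

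\bigskip

{\bf Nonlinear oscillators.} Let $V=y\,a(x)$ and $B=B(x)$, with $a(0)=0$ and $k=a'(0)\ne0$. The origin is a saddle of $V$, so $\Nm\ge2$. For pure radiation damping, $B=0$ and $\gamma\ne0$, condition (\ref{lin}) fails. The global model (\ref{Q2}) is then maximal for every such force.

For a general $B(x)$ with $k/m^*>0$ at the origin, we claim that {\it $\Nm=4$ if and only if all small solutions of (\ref{lienard}) are periodic}, that is, if and only if the origin is a center. Up to a total derivative,
\be
L_b=p_x(\dot x-\gamma\dot p_y-p_y)+y\,(B\dot x-\dot p_y-a)=\pi_i\left(\dot q^i-v^i(q)\right).
\ee
Here $q=(x,p_y)$ and $\pi=(p_x+By,\,-\gamma p_x-y)$ are canonical variables, and $v$ is the planar vector field of (\ref{lienard}).

Suppose that (c) holds. Then $\lambda^2=-k/m^*<0$, and the real zero-energy orbits are reparametrized ellipses. They include the orbits in the plane $\pi=0$, so the origin is a center. Conversely, the Poincar\'e-Lyapunov theorem \cite{iy} states that an analytic center with invertible linear part has an analytic first integral with a definite quadratic part. In Morse coordinates for this integral, $v$ is a nonvanishing function times the rotation field. The corresponding point transformation gives $H_b=u(q)\,\Omega\,(\pi_1q^2-\pi_2q^1)$ with a constant $\Omega$, which is (c).

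Two examples show the role of the nonlinear terms. First take $a=kx$ and $B=\gamma k-x^2$, with $k>0$ and $\gamma^2k<1$. The linear condition (\ref{lin}) holds. However, the energy
\be
E=\frac12(m^*\dot x)^2+\int_0^x m^*a\,dx
\ee
obeys $\dot E=-m^*x^2\dot x^2$, so there is no center and $\Nm=2$.

Next take any $a$ with $k>0$ and $\gamma^2k<1$, and $B=(\gamma a'-\beta a)/(1-\gamma\beta a)$ with a constant $\beta$. With $p=m^*\dot x$, equation (\ref{lienard}) becomes $\dot p=-a\,(1+\beta p)$. It has the first integral
\be
\int_0^p\frac{s\,ds}{1+\beta s}+\int_0^x m^*a\,dx ,
\ee
which has a strict minimum at the origin. So $\Nm=4$ for every $\beta$, although only $\beta=0$ belongs to the family (\ref{fields4}).

\section{Remarks and conclusions}

We have determined the maximal unbroken supersymmetry of the RD model on the NC plane, for arbitrary analytic electric and magnetic fields. The relation between the two fields found in \cite{lsz04,amo} comes from the ansatz used there. Two supercharges exist near every nondegenerate saddle of the potential, for any magnetic field. A third supercharge forces the zero-energy orbits to close, so it rules out any net damping of the oscillations. When they do close, an extension with four supercharges exists, and five are never possible.

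Restoring the internal sector does not raise the bound. The phase space is then six-dimensional, while (\ref{mult}) and the pairing of eigenvalues show that $N\ge3$ needs a dimension divisible by four. Nondegeneracy of the vacuum, on the other hand, is essential. The free model has the supercharges $p_x\psi_\mu$ and $p_y\chi_\mu$ for any number of fermion pairs.

Our results are classical, and the algebras are realized by Poisson brackets, without auxiliary fields. The classification is local, whereas the models (\ref{Q2}), (\ref{four}) and (\ref{Zlsz}) are defined wherever $m^*\ne0$. Two questions remain open: whether the closed-orbit condition receives quantum corrections, and when the local supercharges extend to the whole phase space.

\end{document}
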